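\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lHF}{\lambda_{\mathrm{HF}}}
\newcommand{\lAnd}{\lambda_{\mathrm{And}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nF}{\|F\|_\infty}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of localization for random operators\\
within Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Matos's theorem on localization above the disorder
threshold $\lHF$ for random Schr\"odinger operators in the Hartree--Fock
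approximation. We show that the single-site conditional densities of the
self-consistent potential agree with the density of the disorder up to a factor
$e^{\pm\varepsilon}$, with $\varepsilon$ proportional to the interaction strength.
No estimate of spatial decay is needed for this. The stability of the threshold and
localization at weak disorder/extreme energies follow from the same inequality, under
weaker hypotheses than before.
\end{abstract}

\section{Introduction}

Localization at large disorder, predicted by Anderson \cite{And}, can be proved in any
dimension by multiscale analysis \cite{FS} or by fractional moments
\cite{AM,Aiz,AW}. The second method gives explicit thresholds. By combining it with an
expansion in self-avoiding walks, Schenker \cite{Sch} reached the value proposed by
Anderson; see also \cite{Tau}.

In the Hartree--Fock approximation, an interaction between particles is represented by
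an effective potential, which solves a nonlinear equation and depends on the disorder
at every site. Ducatez \cite{Duc} proved localization for gapped ground states of such
systems by multiscale analysis, and Matos and Schenker \cite{MS} treated the Hubbard
model at positive temperature by fractional moments. Matos \cite{Mat} then considered
the operators
\begin{equation}\label{eq:model}
H_\omega=A+\lambda V_\omega+gV_{\eff,\omega},\qquad
V_{\eff,\omega}(n)=\sum_{m}a(n,m)\langle\delta_m,F(H_\omega)\delta_m\rangle ,
\end{equation}
with $F$ bounded and analytic on a strip. His main theorem gives exponential decay of
the eigenfunction correlators for small $g$ and all $\lambda$ above a threshold $\lHF$
of the same form as Schenker's. He also showed that $\lHF$ tends to the non-interacting
threshold as $g\to0$, and that localization holds at weak disorder/extreme energies.
This note contains complete proofs of these three results.

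The difficulty is to control the law of the full potential
$W=\lambda\omega+gV_{\eff,\omega}$ at one site, given its values at the others. This
reduction comes from \cite{MS}, as does the plan of changing variables from $\omega$ to
$W$ and comparing Jacobians by a trace norm inequality. In \cite{MS,Mat}, the only
earlier proofs we know, the resulting density is estimated through the implicit function
$\omega\mapsto V_{\eff,\omega}$. In \cite{Mat} this takes three spatial decay estimates:
for the derivatives of $V_{\eff,\omega}$, for the change of $\omega$ when one value of
$W$ is resampled, and for the corresponding change of the derivatives. Each is extracted
from a self-consistent inequality, starting from Combes--Thomas bounds.

We use none of these estimates. As a function of $W$ the effective potential is explicit,
so the density can be estimated directly, in unweighted $\ell^1$ and trace norms.
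Moreover, a site can be detached from the lattice by a perturbation of trace norm at most
$2\sqrt{2d}$. The total influence of one value of $W$ on the effective potential is
therefore bounded, however far that value is moved. These two observations give a
two-sided pointwise bound on the conditional densities (Lemma \ref{lem:density}). As a
by-product, $a$ need only be summable, one of the conditions on the disorder in
\cite{Mat} can be dropped, and the admissible range of $g$ does not depend on $\lambda$.

\section{Model, main results and strategy of the proofs}

In \eqref{eq:model}, $A$ is the adjacency operator of $\Z^d$, $\lambda>0$, $g\in\R$, and
$V_\omega$ is multiplication by independent random variables $\omega(n)$ with a common
density $\rho$. (A negative $\lambda$ is handled by reflecting $\rho$.) We write $|n|$
for the $\ell^1$ norm on $\Z^d$ and assume the following.
\begin{enumerate}
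\item\label{as:F} For some $\eta>0$, $F$ is analytic on an open strip containing
$\{|\operatorname{Im}z|\le\eta\}$, where its supremum norm $\nF$ is finite. Also
$F(\R)\subset\R$.
\item\label{as:a} The kernel $a$ is real and
$\|a\|_S:=\max\{\sup_n\sum_m|a(n,m)|,\ \sup_m\sum_n|a(n,m)|\}<\infty$.
\item\label{as:rho} $\rho>0$, and $|\ln\rho(v)-\ln\rho(v')|\le c_1|v-v'|$ for some
$c_1>0$ and all $v,v'\in\R$.
\end{enumerate}
At weak disorder only, we add:
\begin{enumerate}[resume]
\item\label{as:mom} $\int v^2\rho(v)\,dv<\infty$.
\end{enumerate}
If $q>0$ and $\ln q$ is $\ell$-Lipschitz on $\R$, then integrating
$q(v')\ge q(v)e^{-\ell|v-v'|}$ gives
\begin{equation}\label{eq:loglip}
\sup_v q(v)\le\frac{\ell}{2}\int q(v')\,dv' .
\end{equation}
In particular $\rho$ is bounded. Our estimates involve the constants
\begin{equation}\label{eq:constants}
\kappa=\frac{|g|\,\|a\|_S\nF}{\eta},\qquad b=2\eta+4\sqrt{2d},\qquad
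\varepsilon=\kappa b\Big(\frac4\eta+\frac{2c_1}{\lambda}\Big).
\end{equation}
The only smallness condition on the interaction is $\kappa\le\frac12$, that is,
\begin{equation}\label{eq:small}
|g|\nF\le g_0:=\frac{\eta}{2\|a\|_S}.
\end{equation}

Let $\Lambda_L=[-L,L]^d\cap\Z^d$. Define $H_{\omega,L}$ and the real potential
$V_{\eff,\omega,L}$ by \eqref{eq:model} on $\ell^2(\Lambda_L)$, with $A$ and $a$
restricted to $\Lambda_L$. Put
\[
W=\lambda\omega+gV_{\eff,\omega,L},\qquad U=W/\lambda .
\]
Lemma \ref{lem:density} shows that these are well defined under \eqref{eq:small} and that
$U$ has a positive continuous density. Let $\rho^{\eff}_{j,L}$ be the conditional density
of $U(j)$ given $\{U(n)\}_{n\in\Lambda_L\setminus\{j\}}$, and set
\begin{equation}\label{eq:MD}
M_\infty=\sup\,\sup_{v\in\R}\rho^{\eff}_{j,L}(v),\qquad
D_s=\sup\,\sup_{z\in\mathbb C}
\frac{\int|v|^s|v-z|^{-s}\rho^{\eff}_{j,L}(v)\,dv}{\int|v-z|^{-s}\rho^{\eff}_{j,L}(v)\,dv}
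\quad(0<s<1),
\end{equation}
the outer suprema being over $L$, $j$ and the conditioning values.

For $\Lambda'\subset\Lambda_L$, let $H^{\Lambda'}$ be the restriction of $H_{\omega,L}$ to
$\ell^2(\Lambda')$. Its potential is still the one computed in $\Lambda_L$. Its Green's
function and its eigenfunction correlator on an interval $I$ are
\[
G^{\Lambda'}(m,n;z)=\langle\delta_m,(H^{\Lambda'}-z)^{-1}\delta_n\rangle,\qquad
Q^{\Lambda'}_{I,L}(m,n)=\sup_{|\varphi|\le\mathbf 1_I}
|\langle\delta_m,\varphi(H^{\Lambda'})\delta_n\rangle|,
\]
with $\varphi$ Borel. Finally, $\mu_d=\lim_k C_k^{1/k}\ge1$ is the connective constant,
where $C_k$ counts the self-avoiding walks of length $k$ from the origin of $\Z^d$.

The main result contains \cite[Theorem 1]{Mat}.

\begin{thm}\label{thm:large}
Suppose that assumptions \ref{as:F}--\ref{as:rho} and \eqref{eq:small} hold. Then
$M_\infty<\infty$. Let $\lHF$ be the largest solution of
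\begin{equation}\label{eq:threshold}
\lHF=2M_\infty\mu_d\,e\ln\Big(\frac{\lHF}{2M_\infty}\Big).
\end{equation}
If $\lambda>\lHF$, there are $C,\nu>0$ such that, for all $L$, all
$\Lambda'\subset\Lambda_L$ and all $m,n\in\Lambda'$,
\[
\E\big(Q^{\Lambda'}_{\R,L}(m,n)\big)\le Ce^{-\nu|m-n|}.
\]
\end{thm}

Let $\lAnd$ be the largest solution of \eqref{eq:threshold} with $\|\rho\|_\infty$ in
place of $M_\infty$. The next statement adds a rate to \cite[Corollary 2]{Mat}. Since
$M_\infty$ depends on $\lambda$, here as in \cite{Mat}, we also record a threshold that
does not.

\begin{cor}\label{cor:stab}
Under assumptions \ref{as:F}--\ref{as:rho} and \eqref{eq:small},
$e^{-\varepsilon}\lAnd\le\lHF\le e^{\varepsilon}\lAnd$. In particular
$|\lHF-\lAnd|=O(|g|\nF)$. The conclusion of Theorem \ref{thm:large} holds for every
$\lambda>e^{\varepsilon_*}\lAnd$, where $\varepsilon_*$ is the value of $\varepsilon$ at
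$\lambda=\lAnd$.
\end{cor}

The last result contains \cite[Theorem 3]{Mat}. In it, $G_0$ is the Green's function of
$A$ on $\Z^d$.

\begin{thm}\label{thm:weak}
Suppose that assumptions \ref{as:F}--\ref{as:mom} and \eqref{eq:small} hold. Then
$D_s<\infty$ for all $s\in(0,1)$. If $I\subset\R$ is an interval, bounded or not, and
\[
\lambda<\lambda_0:=\sup_{s\in(0,1)}\sup_{\xi>0}\inf_{E\in I}
\Big(D_s\sup_{y\ne0}\sum_{n\in\Z^d}|G_0(0,n;E+iy)|^se^{\xi|n|}\Big)^{-1/s},
\]
then $\E\big(Q^{\Lambda'}_{I,L}(m,n)\big)\le Ce^{-\nu|m-n|}$ with $C,\nu>0$ independent of
$L$, $\Lambda'$, $m$ and $n$.
\end{thm}

\begin{Rem}
The hypotheses of \cite{Mat} imply ours. One takes for $\eta$ the number called $\eta_0$
there. The summable bound $|a(m,n)|\le C_ae^{-\gamma_ad(m,n)}$ assumed there gives
assumption \ref{as:a}. Assumption \ref{as:rho} is the first half of assumption 6 there,
and the second half is not needed. Assumption 7 there forces $\rho$ to decay
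exponentially, which gives assumption \ref{as:mom}.
\end{Rem}

\begin{Rem}\label{rem:subsets}
In \cite{Mat} the suprema \eqref{eq:MD} also range over $\Lambda'\subset\Lambda_L$, with
$U$ specified only on $\Lambda'\setminus\{j\}$. Conditioning on fewer variables averages
the densities $\rho^{\eff}_{j,L}$, so the constants are the same. One may also read that
definition as freezing $\omega$ outside $\Lambda'$. The constants can then only be larger,
since $\Lambda'=\Lambda_L$ is allowed, so the conditions on $\lambda$ only become more
restrictive. Appendix \ref{app:frozen} shows that they remain finite and that the
threshold remains stable.
\end{Rem}

\subsection{Proof strategy: the full potential as independent variable}

\begin{enumerate}[label=(\roman*)]
\item Step 1: Write $\lambda\omega=W-N(W)$ with an explicit map $N$. Show that an
arbitrary change of one coordinate of $W$ moves $N$ by $O(\kappa)$ in $\ell^1$, and its
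Jacobian matrix by $O(\kappa)$ in trace norm.
\item Step 2: Insert these bounds in the change of variables formula to get
$e^{-\varepsilon}\rho\le\rho^{\eff}_{j,L}\le e^{\varepsilon}\rho$.
\item Step 3: Apply the fractional moment method to $A+W$.
\end{enumerate}
Steps 1 and 2 occupy Sections \ref{sec:trace} and \ref{sec:density}. They replace
Sections III--V of \cite{Mat} and the existence argument in its appendix. Step 3 follows
known lines, and is written out in Sections \ref{sec:large} and \ref{sec:weak} so that no
localization theorem has to be quoted. The Appendix holds two complements which the
proofs do not use.

\section{Trace norm bounds on the effective potential}\label{sec:trace}

Fix $L$. We write $\|\cdot\|_p$ for the $\ell^p(\Lambda_L)$ norm of a vector, and
$\|\cdot\|$ and $\|\cdot\|_{\tr}$ for the operator norm and the trace norm of a matrix.
For a real symmetric matrix $H$ on $\ell^2(\Lambda_L)$, define a real vector and a real
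matrix by
\[
f(H)_m=\langle\delta_m,F(H)\delta_m\rangle,\qquad
K(H)_{ml}=\frac{\partial f(H)_m}{\partial H_{ll}} .
\]
As in \cite{AG,MS,Mat}, we represent $F(H)$ by resolvents on the boundary of the strip.

\begin{lem}\label{lem:lip}
The map $f$ is smooth, every row and column of $K(H)$ has $\ell^1$ norm at most
$\nF/\eta$, and
\begin{equation}\label{eq:lip}
\|f(H)-f(H')\|_1\le\frac{\nF}{\eta}\|H-H'\|_{\tr},\qquad
\|K(H)-K(H')\|_{\tr}\le\frac{2\nF}{\eta^2}\|H-H'\|_{\tr}.
\end{equation}
\end{lem}

\begin{proof}
Let $R=(z-H)^{-1}$, and note that $R=R^{T}$. We have
$F(H)=\frac1{2\pi i}\oint F(z)R\,dz$ over any rectangle around the spectrum with
horizontal sides on $\operatorname{Im}z=\pm\eta$, so $f$ is smooth. Let $\psi$ be a real
unit vector, $u=R\psi$, and let $\partial$ denote the derivative with respect to $H$ in
the direction $\psi\psi^T$. Then $\partial R=uu^T$, and hence
\begin{gather*}
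\partial f_m=\frac1{2\pi i}\oint F(z)\,u_m^2\,dz,\qquad
K_{ml}=\frac1{2\pi i}\oint F(z)\,R_{ml}^2\,dz,\\
\partial K=\frac1{\pi i}\oint F(z)\,\diag(u)\,R\,\diag(u)\,dz .
\end{gather*}
These integrands are $O(|z|^{-2})$, so the rectangle can be replaced by the two lines
$\operatorname{Im}z=\pm\eta$. On these lines $\|R\|\le1/\eta$, and the spectral theorem
gives
\[
\int\|u\|_2^2\,|dz|=2\int_{\R}\frac{dt}{t^2+\eta^2}=\frac{2\pi}{\eta}.
\]
The Hilbert--Schmidt norm of $\diag(u)$ is $\|u\|_2$, so
$\|\diag(u)R\diag(u)\|_{\tr}\le\|u\|_2^2/\eta$. Therefore
\[
\|\partial f\|_1\le\nF/\eta,\qquad\|\partial K\|_{\tr}\le2\nF/\eta^2 .
\]
The choice $\psi=\delta_l$ bounds the columns of $K$, and $K$ is symmetric. For
\eqref{eq:lip}, diagonalize $H-H'=\sum_kx_k\psi_k\psi_k^T$, where
$\sum_k|x_k|=\|H-H'\|_{\tr}$, and integrate along the segment from $H'$ to $H$.
\end{proof}

For $W\in\R^{\Lambda_L}$, which we identify with a multiplication operator, put
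\[
N(W)=g\,a\,f(A+W),\qquad B(W)=g\,a\,K(A+W).
\]
Thus $B$ is the Jacobian matrix of $N$. The matrix $a$ has norm at most $\|a\|_S$ on
$\ell^1$ and $\ell^\infty$, and by the Schur test on $\ell^2$. Likewise
$\|K\|\le\nF/\eta$. Hence
\begin{equation}\label{eq:NB}
\|N(W)\|_\infty\le\kappa\eta,\qquad\|B(W)\|\le\kappa .
\end{equation}

The next lemma is the main point. It rests on the familiar device of decoupling by a
trace class perturbation; compare \cite{SS}.

\begin{lem}\label{lem:cut}
Suppose that $W$ and $W'$ differ only at the site $j$, and let
$\Delta=\min\{|W(j)-W'(j)|,\,b\}$. Then
\begin{equation}\label{eq:cut}
\|N(W)-N(W')\|_1\le\kappa\Delta,\qquad\|B(W)-B(W')\|_{\tr}\le2\kappa\Delta/\eta .
\end{equation}
\end{lem}

\begin{proof}
With $|W(j)-W'(j)|$ in place of $\Delta$, this follows from \eqref{eq:lip}. To obtain it
with $b$, let $\chi$ be the indicator vector of the neighbors of $j$ in $\Lambda_L$, and
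let $T=\delta_j\chi^T+\chi\delta_j^T$ be the hopping to and from $j$. Then
$\|T\|_{\tr}=2\|\chi\|_2\le2\sqrt{2d}$. We pass from $A+W$ to $A+W'$ in three moves:
\[
A+W\ \longrightarrow\ A-T+W\ \longrightarrow\ A-T+W'\ \longrightarrow\ A+W' .
\]
The first and the last are estimated by \eqref{eq:lip}. During the middle move the site
$j$ is decoupled, so the only entries of $f$ and $K$ that change are $f_j=F(W(j))$ and
$K_{jj}=F'(W(j))$. They change by at most $2\nF$ and $2\nF/\eta$. In total, $f$ moves by
at most $(4\sqrt{2d}+2\eta)\nF/\eta=b\nF/\eta$ in $\ell^1$, and $K$ by at most
$2(4\sqrt{2d}+\eta)\nF/\eta^2\le2b\nF/\eta^2$ in trace norm. Now multiply by $ga$.
\end{proof}

\section{A lemma on the conditional densities}\label{sec:density}

\begin{lem}\label{lem:density}
Under assumptions \ref{as:F}--\ref{as:rho} and \eqref{eq:small}, $V_{\eff,\omega,L}$
exists and is unique for every $\omega$, and $U$ has a positive continuous density. For
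all $L$, all $j\in\Lambda_L$ and all conditioning values,
\begin{equation}\label{eq:main}
e^{-\varepsilon}\rho(v)\le\rho^{\eff}_{j,L}(v)\le e^{\varepsilon}\rho(v),\qquad v\in\R .
\end{equation}
\end{lem}

\begin{proof}
The self-consistent equation is equivalent to the pair of equations
\[
W-N(W)=\lambda\omega,\qquad V_{\eff,\omega,L}=a\,f(A+W).
\]
By \eqref{eq:NB}, $N$ is a smooth contraction of $\R^{\Lambda_L}$. The contraction
principle and the inverse function theorem show that $W\mapsto W-N(W)$ is a
diffeomorphism of $\R^{\Lambda_L}$. This gives existence and uniqueness. Writing
$\rho_\lambda(v)=\lambda^{-1}\rho(v/\lambda)$, it also shows that $W$ has the density
\begin{equation}\label{eq:p}
p(W)=\det\big(1-B(W)\big)\prod_{n\in\Lambda_L}\rho_\lambda\big(W(n)-N_n(W)\big),
\end{equation}
the determinant being positive because $\|B\|<1$.

Fix $W(n)$ for $n\ne j$ and write $p(W)=\rho_\lambda(v)h(v)$, where $v=W(j)$. Then
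\begin{equation}\label{eq:three}
\ln h(v)=\ln\det\big(1-B(W)\big)+\sum_{n\ne j}\ln\rho_\lambda\big(W(n)-N_n(W)\big)
+\ln\frac{\rho_\lambda(v-N_j(W))}{\rho_\lambda(v)} .
\end{equation}
We bound the oscillation (supremum minus infimum) of each term over $v\in\R$. For real
matrices $B_0,B_1$ of norm at most $\frac12$ and $B_t=(1-t)B_0+tB_1$,
\begin{equation}\label{eq:det}
\Big|\ln\frac{\det(1-B_1)}{\det(1-B_0)}\Big|
=\Big|\int_0^1\operatorname{Tr}\big[(1-B_t)^{-1}(B_1-B_0)\big]dt\Big|
\le2\|B_1-B_0\|_{\tr}.
\end{equation}
So by Lemma \ref{lem:cut} the first term oscillates by at most $4\kappa b/\eta$. Since
$\ln\rho_\lambda$ is $(c_1/\lambda)$-Lipschitz, the second oscillates by at most
$c_1\kappa b/\lambda$, again by Lemma \ref{lem:cut}. By \eqref{eq:NB}, the third
oscillates by at most $2c_1\kappa\eta/\lambda\le c_1\kappa b/\lambda$.

These bounds add up to $\varepsilon$, so $e^{-\varepsilon}\le h(v)/h(v')\le e^\varepsilon$
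for all $v,v'$. The conditional density of $W(j)$ is $\rho_\lambda h/\int\rho_\lambda h$,
and it therefore lies between $e^{-\varepsilon}\rho_\lambda$ and
$e^{\varepsilon}\rho_\lambda$. Rescaling by $\lambda$ gives \eqref{eq:main}.
\end{proof}

\section{Self-avoiding walks and correlators: proof of Theorem \ref{thm:large}}
\label{sec:large}

From now on the interaction enters only through Lemma \ref{lem:density}. For
$m,n\in\Lambda'$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
G^{\Lambda'}(m,n;z)=\frac{\phi(z)}{W(m)-\Sigma(z)},\qquad
\phi(z)=\begin{cases}1,&m=n,\\[2pt]
-\displaystyle\sum_{m'\in\Lambda',\,|m'-m|=1}G^{\Lambda'\setminus\{m\}}(m',n;z),&m\ne n.
\end{cases}
\end{equation}
Here $\phi$ and $\Sigma$ are rational functions of $z$ determined by
$\{W(k)\}_{k\ne m}$, and $\Sigma$ does not depend on $n$. Since $W$ has a density, a given
$E\in\R$ is almost surely not an eigenvalue of any $H^{\Lambda'}$, so we may take $z=E$
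under expectations.

We first reduce the decay of correlators to that of fractional moments. The argument, by
interpolation and spectral averaging, is Aizenman's \cite{Aiz}; see also
\cite[Chapter 7]{AW}. We insert a weight in order to cover unbounded intervals with no
moment condition on $\rho$.

\begin{lem}\label{lem:corr}
In the setting of Lemma \ref{lem:density}, let $s\in(0,1)$, $\xi>0$, and let $I$ be an
interval. Suppose that
\begin{equation}\label{eq:fm}
\E|G^{\Lambda'}(m,n;E)|^s\le Ce^{-\xi|m-n|}
\quad\text{for all }E\in I,\ L,\ \Lambda'\subset\Lambda_L,\ m,n\in\Lambda'.
\end{equation}
Then $\E\big(Q^{\Lambda'}_{I,L}(m,n)\big)\le C'e^{-\xi|m-n|/(4-s)}$, with $C'$
independent of $L$, $\Lambda'$, $m$ and $n$.
\end{lem}

\begin{proof}
Write $Q=Q^{\Lambda'}_{I,L}(m,n)$. As $Q\le1$, we may assume $m\ne n$. Let $\Pi_E$ be the
eigenprojections of $H^{\Lambda'}$, and let $\sigma$ be the spectral measure of
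$\delta_m$, so that $\sigma(\{E\})=\Pi_E(m,m)$. Comparing residues in
$G^{\Lambda'}(m,n;z)=\phi(z)G^{\Lambda'}(m,m;z)$ shows that at each atom $E$ of $\sigma$
the function $\phi$ is regular and $\Pi_E(m,n)=\phi(E)\Pi_E(m,m)$. Also
$|\Pi_E(m,n)|^2\le\Pi_E(m,m)\Pi_E(n,n)$ for every $E$. With $w(E)=1+(E-W(m))^2$, we thus
have
\[
Q=\int_I|\phi|\,d\sigma,\qquad\int|\phi|^2d\sigma\le1,\qquad
\int w\,d\sigma=1+\|(H^{\Lambda'}-W(m))\delta_m\|_2^2\le1+2d .
\]
For $\theta=1/(4-s)$ we have
$|\phi|=(|\phi|^s/w)^\theta\,w^\theta\,(|\phi|^2)^{1-2\theta}$, so H\"older's inequality
yields
\begin{equation}\label{eq:holder}
Q^{4-s}\le(1+2d)\int_I\frac{|\phi(E)|^s}{1+(E-W(m))^2}\,\sigma(dE).
\end{equation}

We average this over $v=W(m)$ with the other values of $W$ fixed, writing $\sigma_v$ for
$\sigma$. The conditional density of $v$ is at most $e^\varepsilon\rho_\lambda$, and
\eqref{eq:loglip} with $\ell=1+c_1/\lambda$ gives
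\[
\frac{\rho_\lambda(v)}{1+(E-v)^2}\le k(E):=\frac\ell2\int
\frac{\rho_\lambda(v')\,dv'}{1+(E-v')^2},\qquad\int k(E)\,dE=\frac{\pi\ell}2 .
\]
The spectral averaging identity for rank one perturbations \cite{SW} states that
$\int_{\R}\sigma_v(J)\,dv$ is the Lebesgue measure of $J$, for every Borel set $J$. Since
$\phi$ does not depend on $v$, the conditional expectation of \eqref{eq:holder} is at most
$(1+2d)e^\varepsilon\int_I|\phi(E)|^sk(E)\,dE$. By Jensen's inequality and Fubini's
theorem,
\[
(\E Q)^{4-s}\le(1+2d)\,e^\varepsilon\,\frac{\pi\ell}2\,\sup_{E\in I}\E|\phi(E)|^s .
\]
By \eqref{eq:schur} and \eqref{eq:fm}, the supremum is at most $2dCe^{-\xi(|m-n|-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Lemma \ref{lem:density} gives $M_\infty\le e^\varepsilon\|\rho\|_\infty<\infty$. We verify
\eqref{eq:fm} with $I=\R$ by Schenker's argument \cite{Sch}. Let $s\in(0,1)$ and
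$\Sigma\in\R$. Among probability densities bounded by $M_\infty$, the mean of
$|\lambda v-\Sigma|^{-s}$ is largest for the uniform density on the interval of length
$1/M_\infty$ centered at $\Sigma/\lambda$. That mean equals
\[
\Gamma=\frac{x^{-s}}{1-s},\qquad\text{where }x=\frac{\lambda}{2M_\infty}.
\]
Averaging first over $W(m)$ in \eqref{eq:schur}, we get
$\E|G^{\Lambda'}(n,n;E)|^s\le\Gamma$ and, for $m\ne n$,
\[
\E|G^{\Lambda'}(m,n;E)|^s\le\Gamma\sum_{m'\in\Lambda',\,|m'-m|=1}
\E|G^{\Lambda'\setminus\{m\}}(m',n;E)|^s .
\]
Induction on the cardinality of $\Lambda'$ now gives
\begin{equation}\label{eq:saw}
\E|G^{\Lambda'}(m,n;E)|^s\le\sum_{\gamma}\Gamma^{|\gamma|+1},
\end{equation}
where $\gamma$ runs over the finitely many self-avoiding walks from $m$ to $n$ in
$\Lambda'$, and $|\gamma|\ge|m-n|$ is the length of $\gamma$. So far $\lambda$ and $s$ are
arbitrary.

The function $x/\ln x$ increases from $e$ to $\infty$ on $[e,\infty)$. Hence the equation
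$x=\mu_de\ln x$ has exactly one solution $x_d\ge e$, and
\begin{equation}\label{eq:xd}
\lHF=2x_dM_\infty,\qquad\lAnd=2x_d\|\rho\|_\infty .
\end{equation}
If $\lambda>\lHF$ then $x>x_d$, and the choice $s=1-1/\ln x\in(0,1)$ gives
$\Gamma=e\ln x/x<1/\mu_d$. Pick $\xi>0$ with $e^\xi\Gamma<1/\mu_d$. The right side of
\eqref{eq:saw} is then at most $e^{-\xi|m-n|}\,\Gamma\sum_kC_k(e^\xi\Gamma)^k$, and the
series converges. This proves \eqref{eq:fm}, and Lemma \ref{lem:corr} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:weak} and Corollary \ref{cor:stab}}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{eq:main}, replacing $\rho^{\eff}_{j,L}$ by $\rho$ changes the ratio defining
$D_s$ by a factor of at most $e^{2\varepsilon}$. After this replacement the denominator is
at least $(1+|z|)^{-s}\int_{-1}^1\rho$. The function $q(v)=(1+|v|)^2\rho(v)$ is
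integrable, hence bounded by \eqref{eq:loglip}. Since $(1+|z|)^s\le(1+|v|)^s+|v-z|^s$, the
numerator satisfies
\[
(1+|z|)^s\int\frac{|v|^s\rho(v)}{|v-z|^s}\,dv\le\int q(v)\big(1+|v-z|^{-s}\big)dv
\le2\int q+\frac{2\|q\|_\infty}{1-s}.
\]
Thus $0<D_s<\infty$.

The rest is the weak disorder argument of \cite{Aiz}. If $\lambda<\lambda_0$, there are
$s$ and $\xi$ such that
\[
S:=\sup_{E\in I}\sup_{y\ne0}\sum_n|G_0(0,n;E+iy)|^se^{\xi|n|}
\quad\text{satisfies}\quad\lambda^sD_sS<1 .
\]
Let $E\in I$. For all $y\ne0$ we have
$\|(A-E-iy)^{-1}\|\le\sum_n|G_0(0,n;E+iy)|\le S^{1/s}$. Hence $|E|>2d$, and by Fatou's
lemma the sum defining $S$ is at most $S$ at $y=0$ as well. Let $G_0^{\Lambda'}$ be the
Green's function of $A$ restricted to $\Lambda'$. The Neumann series expresses
$G_0^{\Lambda'}(m,n;E)$ as the sum of $-E^{-|\gamma|-1}$ over all walks $\gamma$ from $m$
to $n$ in $\Lambda'$. All walks from $m$ to $n$ in $\Z^d$ have lengths of the same parity,
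so $|G_0^{\Lambda'}(m,n;E)|\le|G_0(m,n;E)|$.

By \eqref{eq:schur} and the definition of $D_s$,
$\E|U(k)G^{\Lambda'}(k,n;E)|^s\le D_s\,\E|G^{\Lambda'}(k,n;E)|^s$. The resolvent identity
$G^{\Lambda'}=G_0^{\Lambda'}-\lambda G_0^{\Lambda'}UG^{\Lambda'}$ therefore gives
\[
\E|G^{\Lambda'}(m,n;E)|^s\le|G_0(m,n;E)|^s+\lambda^sD_s\sum_{k\in\Lambda'}
|G_0(m,k;E)|^s\,\E|G^{\Lambda'}(k,n;E)|^s .
\]
The number $X=\max_{m\in\Lambda'}e^{\xi|m-n|}\E|G^{\Lambda'}(m,n;E)|^s$ is finite by
\eqref{eq:saw}, and the last inequality shows that $X\le S+\lambda^sD_sSX$. So
\eqref{eq:fm} holds with $C=S/(1-\lambda^sD_sS)$, and Lemma \ref{lem:corr} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
By \eqref{eq:xd} and \eqref{eq:main},
$\lHF/\lAnd=M_\infty/\|\rho\|_\infty\in[e^{-\varepsilon},e^\varepsilon]$. If
$\lambda>e^{\varepsilon_*}\lAnd$, then $\varepsilon\le\varepsilon_*$ by
\eqref{eq:constants}, and so $\lambda>\lHF$.
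\end{proof}

\appendix
\section{Appendix}

\subsection{Freezing the disorder outside a subset}\label{app:frozen}

Let $j\in\Lambda'\subset\Lambda_L$. To complete Remark \ref{rem:subsets}, we show that
\eqref{eq:main} holds with $4\varepsilon$ in place of $\varepsilon$ when $U(j)$ is
conditioned on $U$ in $\Lambda'\setminus\{j\}$ and on $\omega$ in
$\Lambda_L\setminus\Lambda'$.

Let $P$ be the coordinate projection onto $\Lambda_L\setminus\Lambda'$ and put
$Y=W-PN(W)$. Then $Y=W$ on $\Lambda'$ and $Y=\lambda\omega$ elsewhere. As before,
$W\mapsto Y$ is a diffeomorphism, and by \eqref{eq:p} the density of $Y$ is
\[
\frac{\det(1-B(W))}{\det(1-PB(W))}\prod_n\rho_\lambda\big(Y(n)-[(1-P)N(W)]_n\big).
\]
Changing one coordinate at a time shows that \eqref{eq:cut} holds for arbitrary $W,W'$,
with $\Delta=\sum_n\min\{|W(n)-W'(n)|,b\}$. If $Y$ and $Y'$ differ only at $j$, the
identity $W-W'=Y-Y'+P(N(W)-N(W'))$ gives $\Delta\le b+\kappa\Delta$, so $\Delta\le2b$. Now
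decompose the density as in \eqref{eq:three}. By \eqref{eq:det}, each of the two
determinants contributes an oscillation of at most $8\kappa b/\eta$. The other terms
contribute at most $3c_1\kappa b/\lambda$. The total is at most $4\varepsilon$, as
claimed.

\subsection{Infinite volume}

The correlator bounds pass to $H_\omega$ when $I$ is open, in particular for $I=\R$.
Finitely supported vectors form a core for $A+W$ on $\Z^d$, for every real $W$. Hence, if
$W_L\to W$ pointwise, the restrictions of $A+W_L$ to $\Lambda_L$, extended by zero,
converge to $A+W$ in the strong resolvent sense, and the corresponding vectors $f$
converge pointwise.

With the row bound in Lemma \ref{lem:lip}, this shows that
$V\mapsto a\,f(A+\lambda V_\omega+gV)$ is $\kappa$-Lipschitz on $\ell^\infty(\Z^d;\R)$, so
it has a unique fixed point $V_{\eff,\omega}$. By dominated convergence, every pointwise
limit point of the uniformly bounded sequence $V_{\eff,\omega,L}$ is a fixed point. Thus
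$H_{\omega,L}\to H_\omega$ in the strong resolvent sense. The correlator is the total
variation on $I$ of a spectral measure, which for open $I$ is lower semicontinuous under
weak convergence. Fatou's lemma gives the claim.

\end{document}
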